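\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbF}{\mathbb F}
\newcommand{\Pow}{\mathcal P}
\newcommand{\EK}{E_{K_\sigma}}
\newcommand{\Eorb}{E_{\mathrm{orb}}}
\newcommand{\Egr}{{\cong_{\mathrm{graph}}}}
\DeclareMathOperator{\ran}{ran}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{maindfn}{Definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Relative primeness via Silver cubes]{Relative primeness of benchmark equivalence relations via Silver cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Clemens's theorem that, among the standard benchmark equivalence relations, failure of Borel reducibility strengthens to relative primeness. The proof uses only Baire category and compactness, and requires neither turbulence theory nor any dichotomy theorem. Its lemmas also give elementary proofs that $\bbF_2$ and $\bbE_1$ are not Borel weakly compact.
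\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Classification problems are commonly measured against a short list of benchmark equivalence relations. The Borel reductions among these are mostly easy to write down, while the proofs of non-reducibility draw on several different theories; see \cite{wang} for a recent account. Clemens \cite{clemens} showed that for many such pairs a homomorphism must fail badly to be a reduction, in the following sense.

\begin{maindfn}
Suppose $E$ and $F$ are equivalence relations on Polish spaces. Then $E$ is \emph{prime to} $F$ if every Borel homomorphism $\varphi$ from $E$ to $F$ has a fiber $Z=\varphi^{-1}[y]_F$ with $E\leq_B E\upharpoonright Z$.
\end{maindfn}

Our aim is a simpler proof of his main result, Theorem 1 of \cite{clemens}. We write $\Eorb$ for the universal orbit equivalence relation.

\begin{mainthm}[Clemens]\label{main}
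Put
\begin{align*}
\mathcal E&=\{\Delta(2),\Delta(\omega),\Delta(\bbR),\bbE_0,\bbE_1,\bbE_0^\omega,\bbE_1^\omega,\bbF_2,\bbE_2\},\\
\mathcal F&=\mathcal E\cup\{E_\infty,E_\infty^\omega,\Egr,\EK,\Eorb\}.
\end{align*}
If $E\in\mathcal E$, $F\in\mathcal F$, and $E\not\leq_B F$, then $E$ is prime to $F$.
\end{mainthm}

The original proof treats $\bbE_1$ and $\bbE_1^\omega$ by two tree constructions using iterated Vaught transforms, strengthening the non-reducibility theorem of Kechris--Louveau \cite{KL}. It handles $F_\sigma$ targets by a diagonalization. For $\bbE_2$ it quotes Hjorth's turbulence theorem \cite{hjorth} and a theorem of Kanovei--Reeken \cite{KR}. For $\bbF_2$ it combines the dichotomy of Kanovei--Sabok--Zapletal \cite{ksz} with known non-reducibility results. Since then, Lupini--Panagiotopoulos's proof of the turbulence theorem by games \cite{LP} has been joined by a dichotomy of Shani \cite{shani}, which shows that $\bbE_0^\omega$ is prime to every analytic equivalence relation to which it is not reducible. These general theorems give more than Theorem~\ref{main} needs, and we use none of them.

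Primeness asks only for one large set in one fiber, so we may begin by restricting the homomorphism to a compact Silver cube. On a suitable cube, flipping a single distant bit moves the image only slightly, \emph{uniformly} over the cube. One short recursion then treats $\bbE_1$, $\bbE_1^\omega$, and $\bbE_2$ together against group actions, and the same uniformity settles $\bbE_2$ against $\bbE_1^\omega$. The remaining nontrivial cases, $\bbE_0^\omega$, $\bbE_1^\omega$, and $\bbF_2$ against $F_\sigma$ relations or their powers, come from applying the Baire category theorem inside a single equivalence class.

The lemmas also shorten the proofs of Theorems 2 and 3 of \cite{clemens}.

\begin{maindfn}
A Borel equivalence relation $E$ is \emph{Borel weakly compact} if every symmetric invariant Borel $2$-coloring of the $E$-inequivalent pairs is constant on the inequivalent pairs from some Borel set $H$ with $E\leq_B E\upharpoonright H$.
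\end{maindfn}

\begin{mainthm}[Clemens]\label{wc}
Neither $\bbF_2$ nor $\bbE_1$ is Borel weakly compact.
\end{mainthm}

In \S2 we fix notation and prove three lemmas about cubes. In \S3 we go through the benchmarks and complete the proof of Theorem~\ref{main}. Theorem~\ref{wc} is proved in \S4, on which nothing earlier depends.

\section{Basic facts about primeness and cubes}

Recall that $\varphi$ is a \emph{homomorphism} from $E$ to $F$ when $x\mathrel{E}y$ implies $\varphi(x)\mathrel{F}\varphi(y)$, and a \emph{reduction} when the converse holds as well. By composing maps, we see that if $E$ is prime to $F$ and $F'\leq_B F$, then $E$ is prime to $F'$.

Besides the Baire category theorem and the Baire property of analytic sets, we use the following textbook facts from \cite{kechris}. All spaces in them are Polish.
\begin{itemize}
\item A Baire measurable map has a continuous restriction to a dense $G_\delta$ set (8.38).
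\item (Novikov, 29.22) If $S\subseteq X\times Y$ is analytic and $O\subseteq Y$ is nonempty and open, then $\{x: S_x\text{ is comeager in }O\}$ is analytic.
\item (Mycielski--Kuratowski, 19.1) If $X$ is nonempty and perfect and $S_i\subseteq X^{n_i}$ is comeager for each $i\in\omega$, then there is a Cantor set $K\subseteq X$ such that, for every $i$, all injective $n_i$-tuples from $K$ lie in $S_i$.
\end{itemize}

Five of the benchmarks can be presented in a common way. Let $N=J\times\omega$ with $J$ countable, and call the sets $M_j=\{j\}\times\omega$ \emph{columns}. We identify $2^N$ with $\Pow(N)$, write $+$ for symmetric difference, and abbreviate $x+\{p\}$ to $x+p$. Points $x$ and $y$ are equivalent under
\begin{itemize}
\item $\bbE_0$ (one column) if $x+y$ is finite;
\item $\bbE_2$ (one column) if $\sum_{(j,i)\in x+y}\frac1{i+1}<\infty$;
\item $\bbE_0^\omega$ ($J=\omega$) if $x+y$ is finite in every column;
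\item $\bbE_1$ ($J=\omega$) if $x+y$ meets only finitely many columns;
\item $\bbE_1^\omega$ ($J=\omega^2$) if, for each $l$, $x+y$ meets only finitely many $M_{(l,m)}$.
\end{itemize}
For the rest of this section $E$ is one of these five relations.

\begin{dfn}
Give $(j,i)\in N$ the \emph{weight} $w(j,i)=\frac1{i+1}$ if $E=\bbE_2$, and weight $1$ otherwise. The weight of a set is the sum of the weights of its elements. A set $A\subseteq N$ is \emph{large} if it has infinite weight in every column. A \emph{large cube} is a compact set $a+\Pow(A)=\{a+t:t\subseteq A\}$ with $A$ large.
\end{dfn}

\begin{lem}\label{embed}
If $Q=a+\Pow(A)$ is a large cube, then $E\leq_B E\upharpoonright Q$.
\end{lem}

\begin{proof}
Take the points $p\in N$ in turn. Collect unused elements of $A$ from the column of $p$, each of weight at most $w(p)$, until their total weight first reaches $w(p)$. This gives disjoint finite sets $D_p$ with $w(p)\leq w(D_p)\leq 2w(p)$, which are singletons unless $E=\bbE_2$. The map $x\mapsto a+\bigcup_{p\in x}D_p$ is a continuous reduction.
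\end{proof}

The next lemma is a form of the classical description of comeager subsets of Cantor space (see \cite{talagrand}); a version appears in \S8 of \cite{clemens}.

\begin{lem}\label{cube}
Given countably many Baire measurable maps from $2^N$ to Polish spaces, there is a large cube on which all of them have continuous restrictions.
\end{lem}

\begin{proof}
The maps are continuous on some $\bigcap_nU_n$ with each $U_n$ open dense. Let $(j_n)$ list each element of $J$ infinitely often. We choose disjoint finite sets $B_0,D_0,B_1,D_1,\dots$ as follows. Take $B_n\subseteq M_{j_n}$ of weight at least $1$, and let $L$ be the union of the sets chosen so far. The open set $\bigcap_{s\subseteq L}(U_n+s)\subseteq U_n$ is nonempty and invariant under changes on $L$. It therefore contains a set $\{x:x\cap D_n=a_n\}$ with $D_n$ finite and disjoint from $L$, and $a_n\subseteq D_n$. The large cube $\bigcup_na_n+\Pow(\bigcup_nB_n)$ lies in every $U_n$.
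\end{proof}

\begin{lem}\label{small}
$\Delta(\omega)$ is prime to $\Delta(2)$, $\Delta(\bbR)$ is prime to $\Delta(\omega)$, and $\bbE_0$ is prime to $\Delta(\bbR)$.
\end{lem}

\begin{proof}
In the first case some fiber is infinite. In the second, some fiber is an uncountable Borel set and so contains a Cantor set. In the third, the homomorphism is continuous on a large cube $a+\Pow(A)$ and constant on its dense subset $\{a+t:t\subseteq A\text{ finite}\}$. It is thus constant on the cube, and Lemma~\ref{embed} applies.
\end{proof}

Our main tool is a uniform counterpart of Hjorth's orbit continuity lemma from \cite{hjorth}. The category argument is that of Pettis's theorem, and the uniformity comes from compactness of the cube.

\begin{lem}\label{flip}
Let $E$ be $\bbE_1$, $\bbE_1^\omega$, or $\bbE_2$, and let $\varphi$ be a Borel map from $2^N$ to a Polish space. For each $k$, let $(R^k_n)_{n\in\omega}$ be analytic relations on $2^N$ whose union contains $E$. Then there is a large cube $Q=a+\Pow(A)$, with $\varphi\upharpoonright Q$ continuous, such that for each $k$ and each column $M$ there is $r$ for which all but finitely many $p\in A\cap M$ satisfy
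\[
\forall x\in Q\ \exists n<r\ \exists z\in 2^N\ \bigl(x\mathrel{R^k_n}z\ \text{ and }\ (x+p)\mathrel{R^k_n}z\bigr).
\]
\end{lem}

\begin{proof}
Fix $k$ and $M$. Let $\Gamma$ consist of the sets $g\subseteq M$ with $\|g\|=\sum_{(j,i)\in g}\frac1{i+1}<\infty$. This is a Polish group under the metric $\|g+h\|$, and its inclusion in $2^N$ is continuous. For each of the three relations, $x\mathrel{E}(x+g)$ whenever $g\in\Gamma$. Hence, for every $x$, the analytic sets
\[
\Gamma_n(x)=\{g\in\Gamma:x\mathrel{R^k_n}(x+g)\}
\]
cover $\Gamma$, and one of them is comeager in some nonempty basic open set $O\subseteq\Gamma$. Let $c(x)$ be the first such pair $(n,O)$ in a fixed enumeration. By Novikov's theorem, $c$ is a Baire measurable map into a countable discrete set. Let $Q$ be given by Lemma~\ref{cube} for $\varphi$ and the maps $c$ arising from all $k$ and $M$.

Since $Q$ is compact, $c\upharpoonright Q$ takes finitely many values and depends on finitely many coordinates. Let $r$ exceed each $n$ occurring in these values. As $\|\{p\}\|\to0$ along $M$, all but finitely many $p\in A\cap M$ satisfy $c(x+p)=c(x)$ for all $x\in Q$, and $O\cap(O+p)\neq\emptyset$ for each $O$ that occurs. Take such a $p$, and let $x\in Q$ with $c(x)=(n,O)$. Both $\Gamma_n(x)$ and $\Gamma_n(x+p)+p$ are comeager in $O\cap(O+p)$, so they share an element $g$. Then $z=x+g=(x+p)+(g+p)$ is as required.
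\end{proof}

\section{Primeness between the benchmark relations}

We recall the other benchmarks. The relation $\bbF_2$ holds between two sequences in $(2^\omega)^\omega$ when they have the same range. The universal countable Borel equivalence relation $E_\infty$ is induced by the shift action of the free group on two generators, and $\Egr$ by the continuous action of $S_\infty$ on the space of graphs on $\omega$. The relation $\EK$ is universal among $K_\sigma$ equivalence relations, and $\Eorb$ among the relations $E_G^Y$ induced by continuous actions of Polish groups on Polish spaces.

\subsection{$\bbE_1$, $\bbE_1^\omega$, $\bbE_2$, and group actions}

A Polish group is \emph{non-archimedean} if its open subgroups form a neighborhood base at the identity; $S_\infty$ is an example. As in \cite{clemens}, we place points in one orbit by means of Cauchy sequences of group elements. Here Lemma~\ref{flip} removes any need to keep track of generic points during the recursion.

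\begin{thm}\label{orbit}
$\bbE_1$ and $\bbE_1^\omega$ are prime to every $E_G^Y$. If $G$ is non-archimedean, then $\bbE_2$ is also prime to $E_G^Y$.
\end{thm}

\begin{proof}
Let $\varphi$ be a Borel homomorphism from one of the three relations to $E_G^Y$. Fix a neighborhood base $(V_k)$ at $1_G$, consisting of subgroups in the case of $\bbE_2$. Choose open sets $W_k\ni1_G$ with $W_kW_k^{-1}\subseteq V_k$ and a dense sequence $(h_n)$ in $G$, so that $G=\bigcup_nW_kh_n$. Apply Lemma~\ref{flip} to the relations
\[
x\mathrel{R^k_n}z\iff\varphi(x)\in W_kh_n\cdot\varphi(z),
\]
obtaining $Q=a+\Pow(A)$. For each $k$, all but finitely many $p\in A$ in each column then satisfy $\varphi(x+p)\in V_k\cdot\varphi(x)$ for all $x\in Q$. It follows that each column contains a finite set $B\subseteq A$, disjoint from any prescribed finite set, with
\begin{equation}\label{block}
w(B)\geq1\quad\text{and}\quad\varphi(x+t)\in V_k\cdot\varphi(x)\ \text{ for all }x\in Q\text{ and }t\subseteq B.
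\end{equation}
Indeed, for $\bbE_1$ and $\bbE_1^\omega$ a single such $p$ has weight $1$. For $\bbE_2$ we may take as many such $p$ as we need and flip them one at a time, because $V_k$ is a subgroup.

Let $d$ be a complete compatible metric on $G$, and let $(j_n)$ list each element of $J$ infinitely often. We choose disjoint finite sets $B_n\subseteq A\cap M_{j_n}$ and, writing $L_n=\bigcup_{i<n}B_i$, elements $g_s\in G$ for $s\subseteq L_n$ with
\[
g_s\cdot\varphi(a)=\varphi(a+s).
\]
Start with $g_\emptyset=1_G$. At stage $n$, take $k$ such that $d(vg_s,g_s)<2^{-n}$ for all $v\in V_k$ and all of the finitely many $s\subseteq L_n$. Take $B_n$ satisfying \eqref{block} for this $k$. For $s\subseteq L_n$ and nonempty $t\subseteq B_n$, put $g_{s\cup t}=vg_s$, where $v\in V_k$ carries $\varphi(a+s)$ to $\varphi(a+s+t)$.

The set $A'=\bigcup_nB_n$ is large. For $x\subseteq A'$, the sequence $(g_{x\cap L_n})_n$ is Cauchy. By continuity of the action and of $\varphi\upharpoonright Q$, its limit $g$ satisfies
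\[
g\cdot\varphi(a)=\lim_n\varphi\bigl(a+(x\cap L_n)\bigr)=\varphi(a+x).
\]
So the large cube $a+\Pow(A')$ lies in one fiber, and Lemma~\ref{embed} finishes the proof.
\end{proof}

\subsection{$\bbE_2$ and $\bbE_1^\omega$}

Here the cube provided by Lemma~\ref{flip} already lies in one fiber.

\begin{thm}\label{tail}
$\bbE_2$ is prime to $\bbE_1^\omega$.
\end{thm}

\begin{proof}
Write a given Borel homomorphism as $\varphi=(\varphi_k)_{k\in\omega}$, where each $\varphi_k$ is a homomorphism to $\bbE_1$. Let $x\mathrel{R^k_n}z$ mean that $\varphi_k(x)$ and $\varphi_k(z)$ agree from column $n$ on, and take $Q=a+\Pow(A)$ from Lemma~\ref{flip}. Fix $k$. The $R^k_n$ are equivalence relations which increase with $n$, so there are $r$ and a finite set $L$ such that $x\mathrel{R^k_r}(x+p)$ for all $x\in Q$ and $p\in A\setminus L$. By transitivity and continuity, $x\mathrel{R^k_r}(x+t)$ for all $x\in Q$ and $t\subseteq A\setminus L$. Thus for every $t\subseteq A$,
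\[
\varphi_k(a+t)\mathrel{\bbE_1}\varphi_k\bigl(a+(t\cap L)\bigr)\mathrel{\bbE_1}\varphi_k(a),
\]
the second equivalence holding because $t\cap L$ is finite. As $k$ was arbitrary, $Q$ lies in one fiber, and Lemma~\ref{embed} applies.
\end{proof}

\subsection{$\bbE_0^\omega$ and $\bbE_1^\omega$}

In place of the diagonalization in \cite{clemens}, we use the familiar device of a finer Polish topology on part of an equivalence class.

\begin{thm}\label{fsigma}
$\bbE_0^\omega$ and $\bbE_1^\omega$ are prime to every $F_\sigma$ equivalence relation $F$.
\end{thm}

\begin{proof}
Let $E$ be either relation, and let $\varphi$ be a Borel homomorphism from $E$ to $F$. By Lemma~\ref{cube}, $\varphi$ is continuous on a large cube $Q=a+\Pow(A)$. Then $Z=\{x\in Q:\varphi(x)\mathrel{F}\varphi(a)\}$ is a countable union of closed sets.

Let $A_l$ be the part of $A$ belonging to the $l$-th factor of $E$. Consider the Polish space $P=\prod_l[A_l]^{<\omega}$, where each factor is discrete. The continuous map $(s_l)\mapsto a+\bigcup_ls_l$ sends $P$ into $Q\cap[a]_E\subseteq Z$. By the Baire category theorem, a closed subset of $Z$ contains the image of a basic open set, say the one fixing $s_0,\dots,s_{k-1}$. So $Z$ contains the closure of this image, which is
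\[
\Bigl(a+\bigcup_{l<k}s_l\Bigr)+\Pow\Bigl(\bigcup_{l\geq k}A_l\Bigr).
\]
The first $k$ factors are constant on this set. Deleting them identifies the restriction of $E$ to this set with the restriction of $E$ to a large cube. Hence $E\leq_BE\upharpoonright Z$ by Lemma~\ref{embed}.
\end{proof}

\subsection{$\bbF_2$}

The same idea works for $\bbF_2$, with the enumerations of a countable set in the role of $P$. To obtain continuity we follow Kanovei--Sabok--Zapletal \cite[\S6.1.3]{ksz} and \cite[\S6]{clemens} in using unions of mutually generic sequences; compare also the lemma on generic translates in \cite{shani}.

Let $X=2^\omega$. For a nonempty countable set $T$ of injective sequences in $X^\omega$, put $D_T=\bigcup_{z\in T}\ran z$, and let $P_T$ be the set of bijections from $\omega$ onto $D_T$. Each $P_T$ lies in a single $\bbF_2$-class.

\begin{lem}\label{mono}
Let $\varphi$ be a Borel map from $X^\omega$ to a Polish space $Y$. There is a Cantor set $K\subseteq X^\omega$ of injective sequences with pairwise disjoint ranges that has the following property. Whenever $S\subseteq T\subseteq K$ are nonempty and countable, every $F_\sigma$ set $Z\subseteq Y$ containing $\varphi[P_S]$ meets $\varphi[P_T]$.
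\end{lem}

\begin{proof}
Let $\varphi$ be continuous on $C=\bigcap_kU_k$, with each $U_k$ open dense. For a finite sequence $s$ from $X$, let $[s]$ be the set of its extensions in $X^\omega$. The set $H_n$ of injective $s\in X^n$ such that $[s]$ meets every $U_k$ is comeager, since the projection of each $U_k$ to $X^n$ is open dense. Preimages of comeager sets under coordinate projections are comeager, and so is the set of sequences with dense range. By the Mycielski--Kuratowski theorem there is therefore a Cantor set $K\subseteq X^\omega$ whose elements have dense range, such that
\[
(z_1(i_1),\dots,z_n(i_n))\in H_n\quad\text{for all distinct }(z_1,i_1),\dots,(z_n,i_n)\in K\times\omega.
\]
Taking $n=2$ gives injectivity and disjointness of ranges.

Let $T\subseteq K$ be nonempty and countable. Give $P_T$ the topology of pointwise convergence with $D_T$ discrete. This makes it a Polish space homeomorphic to $S_\infty$, with continuous inclusion in $X^\omega$. Its basic open sets are the sets $P_T\cap[s]$, for $s$ an injective finite sequence from $D_T$. As $D_T$ is dense in the perfect space $X$, the set $P_T\cap[s]$ is dense in $[s]$ for the topology of $X^\omega$. Each $U_k$ meets $[s]$ by the choice of $K$, and so meets $P_T\cap[s]$. Hence $C\cap P_T$ is a dense $G_\delta$ subset of $P_T$.

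Now let $S$, $T$, and $Z$ be as in the statement. The Baire category theorem in $C\cap P_S$ gives a closed set $Z'\subseteq Z$ and an injective finite sequence $s$ from $D_S$ with $\varphi[C\cap P_S\cap[s]]\subseteq Z'$. The set $C\cap P_S\cap[s]$ is dense in $P_S\cap[s]$, and hence in $[s]$. By continuity on $C$, we get $\varphi[C\cap[s]]\subseteq Z'$. Since $s$ is also a sequence from $D_T$, the set $C\cap[s]$ meets $P_T$.
\end{proof}

\begin{thm}\label{ftwo}
$\bbF_2$ is prime to $F^\omega$ for every $F_\sigma$ equivalence relation $F$.
\end{thm}

\begin{proof}
Given a Borel homomorphism $\varphi$, take $K$ from Lemma~\ref{mono} and fix $z_0\in K$. For each $l$, the set $Z_l=\{y:y_l\mathrel{F}\varphi(z_0)_l\}$ is $F_\sigma$ and $F^\omega$-invariant, and it contains $\varphi[P_{\{z_0\}}]$. If $T\subseteq K$ is countable and contains $z_0$, then $Z_l$ meets $\varphi[P_T]$, and so contains it by invariance. As this holds for all $l$, the set $P_T$ lies in the fiber of $z_0$.

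Fix a continuous injection $e:X\to K\setminus\{z_0\}$. Let $\rho(x)$ merge the sequences $z_0,e(x_0),e(x_1),\dots$ into one, using a fixed pairing function. Then $\rho(x)$ has range $D_T$, where $T=\{z_0\}\cup e[\ran x]$, so it lies in the fiber of $z_0$. Elements of $K$ have disjoint ranges, so $\rho$ is a continuous reduction of $\bbF_2$ to itself.
\end{proof}

\subsection{Summary of the comparisons}

It remains to check that every pair has been covered.

\begin{proof}[Proof of Theorem~\ref{main}]
We use the standard reductions
\begin{gather*}
\Delta(2)\leq_B\Delta(\omega)\leq_B\Delta(\bbR)\leq_B\bbE_0\leq_B\bbE_1,\bbE_2,E_\infty\leq_B\EK,\\
E_\infty^\omega\leq_B\bbF_2\leq_B\Egr\leq_B\Eorb,\qquad\bbE_2\leq_B\Eorb,
\end{gather*}
together with $F\leq_BF^\omega$ and the monotonicity of $F\mapsto F^\omega$. The reductions into $E_\infty$, $\EK$, and $\Eorb$ hold by universality. The other nontrivial ones in the first line are obtained by repeating bits. For $E_\infty^\omega\leq_B\bbF_2$, enumerate $\{(n,y):y\mathrel{E_\infty}x_n\}$. For $\bbF_2\leq_B\Egr$, code a countable subset of $2^\omega$ by a structure with countably many unary predicates in which each member is the type of infinitely many points, and use the Borel completeness of graph isomorphism \cite{FS}.

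In each row of the following table, these reductions show that $E$ is reducible to the relations in the second column. They also show that every other member of $\mathcal F$ is reducible to a relation in the third column. By the results in the last column, $E$ is prime to the relations in the third column, and hence to everything reducible to one of them.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
$E$ & reducible to & prime to & by\\ \hline
$\Delta(2)$ & all of $\mathcal F$ & &\\
$\Delta(\omega)$ & all but $\Delta(2)$ & $\Delta(2)$ & \ref{small}\\
$\Delta(\bbR)$ & all but $\Delta(2),\Delta(\omega)$ & $\Delta(\omega)$ & \ref{small}\\
$\bbE_0$ & all but $\Delta(2),\Delta(\omega),\Delta(\bbR)$ & $\Delta(\bbR)$ & \ref{small}\\
$\bbE_1$ & $\bbE_1,\bbE_1^\omega,\EK$ & $\Eorb$ & \ref{orbit}\\
$\bbE_1^\omega$ & $\bbE_1^\omega$ & $\Eorb,\EK$ & \ref{orbit}, \ref{fsigma}\\
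$\bbE_2$ & $\bbE_2,\EK,\Eorb$ & $\Egr,\bbE_1^\omega$ & \ref{orbit}, \ref{tail}\\
$\bbE_0^\omega$ & $\bbE_0^\omega,\bbE_1^\omega,E_\infty^\omega,\bbF_2,\Egr,\Eorb$ & $\EK$ & \ref{fsigma}\\
$\bbF_2$ & $\bbF_2,\Egr,\Eorb$ & $(\EK)^\omega$ & \ref{ftwo}
\end{tabular}
\end{center}
This accounts for all pairs in $\mathcal E\times\mathcal F$.
\end{proof}

\section{Partition properties for $\bbF_2$ and $\bbE_1$}

We now prove Theorem~\ref{wc}. For each relation it suffices to give a coloring that takes both values on the range of every Borel reduction of the relation to itself.

For $\bbF_2$ we use Clemens's coloring. Lemma~\ref{mono} replaces both his diagonalization argument and the forcing argument of Zapletal sketched in \cite{clemens}.

\begin{thm}[Clemens]
$\bbF_2$ is not Borel weakly compact.
\end{thm}

\begin{proof}
Color a pair of sequences according to whether their ranges are comparable under inclusion. Let $\varphi$ be a Borel reduction of $\bbF_2$ to itself, and take $K$ from Lemma~\ref{mono}. Choose nonempty countable $S\subsetneq T\subseteq K$, and points $x\in P_S$ and $x'\in P_T$. Applying the lemma to the invariant $F_\sigma$ sets $\{y:\xi\in\ran y\}$, for $\xi\in\ran\varphi(x)$, gives $\ran\varphi(x)\subseteq\ran\varphi(x')$. So a comparable inequivalent pair occurs.

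Suppose that all pairs were comparable. Let $\psi$ be $\varphi$ composed with a Borel reduction of $\bbE_0$ to $\bbF_2$, and write $\bar x$ for the complement of $x\subseteq\omega$. The homeomorphism $x\mapsto\bar x$ carries the $\bbE_0$-invariant Borel set $\{x:\ran\psi(x)\subsetneq\ran\psi(\bar x)\}$ onto its complement. This contradicts the topological zero-one law, by which such a set is meager or comeager.
\end{proof}

For $\bbE_1$, Clemens colors pairs using Turing reducibility, and relies on effective and structural theorems about $\bbE_1$. We keep two ideas from his coding argument: jumping from a first difference to a later column, and exchanging the two points to control a bit. We use them to define and analyze a combinatorial coloring directly.

\begin{thm}[Clemens]
$\bbE_1$ is not Borel weakly compact.
\end{thm}

\begin{proof}
Enumerate $N=\omega\times\omega$ as $(q_k)$, with $q_k\in M_0\cup\dots\cup M_k$, and put $M_{\geq m}=\bigcup_{j\geq m}M_j$. Given $u,v\in2^N$ and $m$, let $k$ be least with $q_k\in(u+v)\cap M_{\geq m}$, if there is one. Set $\sigma(m)=k+1>m$ and $\varepsilon(m)=u(q_k)$. For an inequivalent pair these are defined for every $m$. Give the pair color $1$ if $\varepsilon$ is constant on some orbit $\{m,\sigma(m),\sigma^2(m),\dots\}$, and color $0$ otherwise. This coloring is Borel and symmetric. It is invariant because passing to equivalent points changes $\sigma$ and $\varepsilon$ at only finitely many arguments.

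Let $\varphi$ be a Borel reduction of $\bbE_1$ to itself, and write $\varphi_m(x)=\varphi(x)\cap M_{\geq m}$. Apply Lemma~\ref{flip} to the relations $\varphi_n(x)=\varphi_n(z)$, delete the finitely many exceptional points from each column of $A$, and compose $\varphi$ with the map from Lemma~\ref{embed}. We may thus assume that $\varphi$ is continuous on $2^N$, and that there are numbers $r_j$ with
\[
\varphi_{r_j}(x+p)=\varphi_{r_j}(x)\quad\text{for all }x\in2^N\text{ and }p\in M_j.
\]

A \emph{condition} is a triple $(L,s,t)$ with $L\subseteq N$ finite and $s,t\subseteq L$. It stands for the pairs $(x,y)$ with $x\cap L=s$ and $y\cap L=t$. It \emph{decides} $m$ if $\sigma(m)$ and $\varepsilon(m)$, computed for $(\varphi(x),\varphi(y))$, are defined and have the same values for all these pairs. Call $m$ \emph{free} if $\varphi_m(s+z)=\varphi_m(t+z)$ for all $z$ disjoint from $L$. We have two ways to extend a condition.

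(a) \emph{We can decide the successive points of the orbit of any $m$ until we reach a free point.} If $m$ is not free, then a witness $z$ and continuity give an extension which decides $m$ and has the same $s+t$. Replace $m$ by $\sigma(m)$ and repeat. This stops, since every $m\geq\max\{r_j:M_j\text{ meets }s+t\}$ is free.

(b) \emph{If $m$ is free and $i\in2$, some extension decides $m$ with $\varepsilon(m)=i$ and $\sigma(m)$ free.} Call $p\notin L$ \emph{active} if $\varphi_m(s+z)\neq\varphi_m(s+z+p)$ for some $z$ disjoint from $L$. Some column $M_j$ has infinitely many active points. Otherwise the inactive points outside $L$ would form a large set $A'$, and by continuity $\varphi_m$ would be constant on $s+\Pow(A')$, which is impossible for a reduction. By uniform continuity we can choose an active $p\in M_j$ such that flipping $p$ never changes the value of $\varphi$ at any $q_k$ with $k<r_j$. Let $z$ witness that $p$ is active. As $m$ is free, the pairs
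\[
(s+z,\ t+z+p)\quad\text{and}\quad(s+z+p,\ t+z)
\]
have the same two distinct $\varphi_m$-values, in opposite orders. They therefore give the same $\sigma(m)>\max(m,r_j)$ and opposite values of $\varepsilon(m)$. Restrict the pair with $\varepsilon(m)=i$ to a finite set $L'\supseteq L\cup\{p\}$ large enough to decide $m$. The only new difference between the two sides is $p$, so $\sigma(m)$ is free.

Start from the empty condition, for which $0$ is free. Repeating (b) with $i=0$ makes $\varepsilon$ constant on the orbit of $0$. Alternatively, for each $m$ in turn, apply (a), then (b) with $i=0$, and then (b) with $i=1$. This makes $\varepsilon$ nonconstant on every orbit. In each construction, let $x$ and $y$ be the unions of the sets $s$ and $t$, respectively. Then $\sigma$ is defined at arbitrarily large arguments, so $\varphi(x)$ and $\varphi(y)$ are inequivalent. This pair has color $1$ in the first construction and color $0$ in the second.
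\end{proof}

\end{document}
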